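\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SLR}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\SU}{\mathrm{SU}(2)}
\DeclareMathOperator{\tr}{tr}

\title[Counting without compactness]{Counting $\mathrm{SL}(2,\mathbb{R})$--representations of knot groups without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integer-valued $\SLR$ Casson--Lin invariant is constructed for every knot in every integral homology $3$--sphere, and for every real value of the meridian trace. This answers questions of Dunfield and Rasmussen. The sum of this invariant and its $\SU$ counterpart has constant parity outside finitely many traces. For small knots in $S^3$, the sum itself is constant away from the zeros of the Alexander polynomial. This determines the signed count of representations with hyperbolic meridian.
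\end{abstract}

\maketitle

\section{Introduction}
This paper deals with signed counts of irreducible $\SLR$--representations of a knot group with prescribed meridian trace. The characters of such representations may form a singular, unbounded set of any dimension, so the usual intersection number need not exist. We construct a count which always exists, and we study its dependence on the trace.

Throughout, $K$ is an oriented knot in an oriented integral homology $3$--sphere $Y$, with Alexander polynomial $\Delta_K$. We put
$$D_K=\{w+w^{-1}\colon \Delta_K(w^2)=0\}.$$
For $H=\SU$ or $H=\SLR$, and for $c\in\R$, let $Z_c^H$ be the space of characters of those irreducible representations $\pi_1(Y\setminus K)\to H$ which send the meridian to a noncentral element of trace $c$.

\begin{theorem}\label{main_count}
For every $(Y,K)$ and every $c\in\R$, there are integer invariants $h^c_H(K)$ with the following properties.
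\begin{enumerate}
\item If $h^c_H(K)\neq0$, then $Z^H_c$ is nonempty.
\item If $Z_c^H$ is compact, then $h^c_H(K)$ is the algebraic intersection number of the two handlebody trace slices of any bridge splitting, suitably oriented.
\item For $Y=S^3$ and $c\in(-2,2)\setminus D_K$, the integers $h^c_H(K)$ agree with the Casson--Lin invariants of \cite{HK,DR} whenever those are defined, up to a sign which is independent of $c$.
\end{enumerate}
\end{theorem}

The $\SU$ count goes back to Lin \cite{Lin}, Herald \cite{Herald}, and Heusener and Kroll \cite{HK}. Dunfield and Rasmussen \cite{DR} construct the $\SLR$ count for $c\in[-2,2]\setminus D_K$, and for knots in $S^3$ which satisfy a compactness condition. The condition holds if $K$ is \emph{small}, meaning that its exterior contains no closed essential surface. They ask whether the definition extends to all knots, whether it extends to hyperbolic traces, and whether the theory extends to other $3$--manifolds \cite[Section 1.14 (a), (b), (c)]{DR}. Theorem \ref{main_count} answers the first two questions affirmatively. Together with the next theorem, it answers the third for integral homology spheres. See Nosaka \cite{Nosaka} for a different $\SLR$ count for closed manifolds, and see \cite{AM,CM} for sheaf-theoretic counts over $\SLC$.

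The central result of \cite{DR} is that, in their setting, the total
$$h^c(K)=h^c_{\SU}(K)+h^c_{\SLR}(K)$$
is independent of $c$. We extend this as follows.

\begin{theorem}\label{main_total}
The following statements hold for every $(Y,K)$.
\begin{enumerate}
\item The parity of $h^c(K)$ is the same for all but finitely many $c\in\R$.
\item Let $J\subset\R$ be an open interval, which avoids $\pm2$ unless $Y=S^3$. Suppose that the sets $Z_c^{\SLR}$ are uniformly bounded in the character variety as $c$ ranges over any compact subset of $J$. Then $h^c(K)$ is constant on $J\setminus D_K$.
\end{enumerate}
\end{theorem}

The zeros of $\Delta_K$ may have any order here. The boundedness hypothesis cannot be removed from the second statement: for the connected sum of three trefoils, our total takes different values on the two sides of $c=2$ (Example \ref{trefoils}).

\begin{corollary}\label{main_small}
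Let $K\subset S^3$ be a small knot. Then $h^c_{\SLR}(K)$ takes one and the same value for all real $c\notin D_K$ with $|c|\geq2$. Up to sign, this value is the invariant $h(K)$ of Dunfield and Rasmussen. If $h(K)\neq0$, then every such $c$ is the meridian trace of an irreducible $\SLR$--representation.
\end{corollary}

For instance, the last assertion applies to every small alternating knot of nonzero signature, by Theorem \ref{facts} (4) below.

\subsection*{Ingredients}
A bridge splitting presents $Z^H_c$ as the intersection of two half-dimensional submanifolds. When the intersection is noncompact, different perturbations give different counts. However, the submanifolds are algebraic and Lagrangian. We move one of them for a short time along the Hamiltonian vector field of a proper nonnegative semialgebraic function. As the time tends to zero, the new intersection points can accumulate only on a compact set (Lemma \ref{compact}), and we count the points near that set. The relevant perturbations form a convex class, which makes the count canonical. Lemma \ref{compact} is a variant of the microlocal Bertini--Sard theorem of Kashiwara and Schapira \cite[Proposition 8.3.12]{KS}. Perturbations at infinity of a similar kind occur in the work of Nadler and Zaslow \cite{NZ}.

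For Theorem \ref{main_total} (1), we compare the real count with the complex one by pairing up the nonreal intersection points. Liu \cite{Liu} carries out such a comparison near an abelian character. In our situation, the complex count is Behrend's weighted Euler characteristic \cite{Behrend}.

For Theorem \ref{main_total} (2), we resolve the abelian characters. For $|c|<2$, Dunfield and Rasmussen do this by means of the transition from spherical to hyperbolic geometry. We use a complex blow-up, which also covers $|c|>2$. Our orientations come from algebraic volume forms, and they extend across the exceptional divisor because these forms vanish there to even order.

\subsection*{Organization}
Section \ref{Sec-background} lists known facts about characters of knot groups. Section \ref{Sec-slices} sets up trace slices and orients them. Section \ref{Sec-push} develops the intersection theory. Theorems \ref{main_count} and \ref{main_total} (1) are proved in Section \ref{Sec-count}. Theorem \ref{main_total} (2) and Corollary \ref{main_small} are proved in Section \ref{Sec-cross}. Section \ref{Sec-discussion} contains an example and two questions.

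\section{Background}\label{Sec-background}
Irreducibility always means irreducibility over $\C$. A real-valued irreducible $\SLC$--character of a finitely generated group is the character of a representation in exactly one of $\SU$ and $\SLR$ \cite[Proposition III.1.1]{MS}. Both types form open subsets of the real irreducible characters. For a knot group, there is exactly one reducible character with a given meridian trace, and we call it the abelian character.

\begin{theorem}\label{facts}
The following statements are known.
\begin{enumerate}
\item If $\pi_1(Y\setminus K)$ has a nonabelian reducible representation with meridian trace $c$, then $c\in D_K$.
\item For $Y=S^3$, the abelian characters of meridian trace $\pm2$ are not limits of irreducible characters.
\item For a small knot in $S^3$, the meridian trace is a proper function on the $\SLC$--character variety.
\item For a small knot in $S^3$, the $\SU$ and $\SLR$ invariants of \cite{DR} add up to an integer $h(K)$ independent of $c\in[-2,2]\setminus D_K$. If the knot is also alternating, then $-2h(K)$ is its signature.
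\end{enumerate}
\end{theorem}

Burde \cite{Burde} and de Rham \cite{deRham} prove (1). For (2), use $\Delta_K(1)\neq0$ and \cite[Section 6]{CCGLS}. For (3), an ideal point with finite meridian trace gives an essential surface which is closed or has meridional boundary \cite{CS}, and in $S^3$ the second kind implies the existence of the first \cite[Theorem 2.0.3]{CGLS}. Statement (4) is proved in \cite{DR}.

\section{Oriented trace slices}\label{Sec-slices}
A \emph{bridge splitting} of type $(g,b)$ is a Heegaard splitting $Y=U_0\cup_\Sigma U_1$ of genus $g$, such that $K$ meets each $U_j$ in a trivial system of $b\geq1$ arcs. We orient $\Sigma$ as $\partial U_0$, and write $S=\Sigma\setminus K$ and $G=\SLC$.

\begin{notation}\label{slices}
For $c\in\C$, put $C_c=\{A\in G\colon \tr A=c,\ A\neq\pm\mathbf{1}\}$. Let $X_c$ be the variety of irreducible characters of $\pi_1(S)$ for which all $2b$ meridians map into $C_c$. For $j=0,1$, let $L_{j,c}\subset X_c$ be the closed subvariety of characters which factor through $\pi_1(U_j\setminus K)$. Put $Z_c=L_{0,c}\cap L_{1,c}$, as a scheme. For real $c$, a superscript $H$ selects the real points of type $H$.
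\end{notation}

By the van Kampen theorem, this agrees with our earlier use of $Z_c^H$.

\begin{lemma}\label{smooth}
The $X_c$ and the $L_{j,c}$ form smooth families of quasi-affine varieties over the $c$--line, defined over $\R$, with fibers of dimension $6g+4b-6$ and $3g+2b-3$. Each $X_c$ has an algebraic symplectic form $\omega$, real for real $c$, for which the $L_{j,c}$ are Lagrangian.
\end{lemma}

\begin{proof}
The groups $\pi_1(S)$ and $\pi_1(U_j\setminus K)$ are free of rank $2g+2b-1$ and $g+b$, so their varieties of irreducible characters are smooth. We need the differentials of the meridian traces to be independent. For $U_j$, the $b$ meridians belong to a free basis, and $d\tr\neq0$ away from $\pm\mathbf{1}$.

For $S$, take cohomology with adjoint coefficients. Each boundary circle has one-dimensional $H^1$, on which $d\tr$ is nonzero. The map $H^1(S)\to H^1(\partial S)$ is onto, because $H^2(S,\partial S)$ is dual to $H^0(S)=0$. This proves smoothness, and gives the dimensions.

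The form $\omega$ is the cup product on parabolic cohomology, paired by the trace form. It is symplectic for arbitrary conjugacy classes at the punctures \cite{GHJW}. By Stokes' theorem, it vanishes on classes which extend over a tangle complement bounded by the punctured surface. So the $L_{j,c}$ are isotropic, and they have half the dimension.
\end{proof}

Fix a nonzero bi-invariant algebraic $3$--form $\gamma$ on $G$, defined over $\R$. The equation $\gamma=d\tr\wedge\,\eta$ defines a nowhere vanishing $2$--form $\eta$ on each $C_c$. Let $\gamma_0$ denote the form induced by $\gamma$ along the conjugation orbits of irreducible representations.

Choose a free basis of $\pi_1(U_j\setminus K)$ consisting of oriented meridians of the $b$ arcs, followed by $g$ other elements. Choose a free basis of $\pi_1(S)$ consisting of oriented meridians $m_1,\ldots,m_{2b-1}$ of distinct punctures, followed by $2g$ other elements. Let $m_{2b}$ be an oriented meridian of the last puncture. Put $\epsilon_i=1$ if $K$ leaves $U_0$ at the $i$th puncture, and $\epsilon_i=-1$ otherwise. We define volume forms $\Omega_j$ on $L_{j,c}$ and $\Omega$ on $X_c$ by
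\begin{equation}\label{forms}
\eta^{b}\wedge\gamma^{g}=\gamma_0\wedge\Omega_j,\qquad
\eta^{2b-1}\wedge\gamma^{2g}=\epsilon_{2b}\,d\tr(m_{2b})\wedge\gamma_0\wedge\Omega .
\end{equation}
The left-hand sides are the product forms on $C_c^b\times G^g$ and on $C_c^{2b-1}\times G^{2g}$.

\begin{lemma}\label{bases}
The forms $\Omega_j$ and $\Omega$ depend on the bases only through the orientations of $H^1(U_j;\R)$ and $H^1(\Sigma;\R)$ given by the nonmeridional basis elements. Reversing such an orientation changes the sign of the corresponding form.
\end{lemma}

\begin{proof}
An automorphism of a free group of rank $n$ multiplies the form $\gamma^n$ on $G^n$ by its determinant on first homology, as one checks on Nielsen moves. Wedge (\ref{forms}) with the differentials of the traces of the meridians in the basis. The left-hand sides become $\gamma^n$, up to signs depending only on $b$.

Suppose that a change of basis permutes the arcs, or the punctures, by $\sigma$. The wedge of all the trace differentials is then multiplied by $\operatorname{sgn}\sigma$. For $U_j$, the determinant on the span of the meridians is also $\operatorname{sgn}\sigma$. For $S$, the meridians satisfy the single relation $\sum\epsilon_im_i=0$ in homology, so this determinant is $\epsilon_{2b}\epsilon_{\sigma(2b)}\operatorname{sgn}\sigma$. In both cases these factors cancel in (\ref{forms}). What remains is the determinant on $H_1(U_j)$ or on $H_1(\Sigma)$.
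\end{proof}

Since $Y$ is a homology sphere, we can and always do choose bases so that
\begin{equation}\label{rule}
H^1(U_0;\R)\oplus H^1(U_1;\R)=H^1(\Sigma;\R)
\end{equation}
as oriented vector spaces. The forms (\ref{forms}) are algebraic over $\R$, and they vanish nowhere. So they orient the real loci of $L_{0,c}$, $L_{1,c}$ and $X_c$, continuously in $c\in\R$. Other choices obeying (\ref{rule}) reverse an even number of the three orientations, which does not affect intersection signs.

\section{Lagrangian push-offs}\label{Sec-push}
In this section, $X$ is a union of components of the real locus of a smooth quasi-affine variety with an algebraic symplectic form $\omega$. The submanifolds $L_0,L_1\subset X$ come from smooth closed Lagrangian subvarieties, and $Z=L_0\cap L_1$. We assume that $X$, $L_0$ and $L_1$ are oriented. Complex varieties are included, by restricting scalars and taking the real part of the symplectic form.

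We embed $X$ as a closed semialgebraic submanifold of some $\R^N$, and let $\pi$ be the nearest-point retraction onto $X$. See \cite{BCR} for the basic facts of semialgebraic geometry.

\begin{definition}
A \emph{ray} is a proper continuous semialgebraic map $z\colon[1,\infty)\to Z$. A \emph{push-off} is a semialgebraic $C^1$ map $(p,\varepsilon)\mapsto\Phi_\varepsilon(p)\in X$, defined near $Z\times\{0\}$ in $X\times\R$, with $\Phi_0(p)=p$. Its \emph{velocity} is the vector field $v=\partial_\varepsilon\Phi_\varepsilon|_{\varepsilon=0}$. The push-off is \emph{positive} if every ray satisfies
$$\omega\bigl(v(z(t)),z'(t)\bigr)>0\quad\text{for all sufficiently large }t.$$
\end{definition}

The \emph{standard} push-off is $\Phi_\varepsilon(p)=\pi(p+\varepsilon v(p))$, where $\omega(v,\cdot)=d|p|^2$. It is positive, because the semialgebraic function $|z(t)|^2$ tends to infinity, and so eventually has positive derivative.

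\begin{lemma}\label{compact}
Let $\Phi^0,\Phi^1$ be positive push-offs, and put $\Phi^s=\pi((1-s)\Phi^0+s\Phi^1)$. Let $B\subset Z$ be the set of limits of sequences $p_k\in L_1$ such that $\Phi^{s_k}_{\varepsilon_k}(p_k)\in L_0$, for some $s_k\in[0,1]$ and some positive $\varepsilon_k\to0$. Then $B$ is compact.
\end{lemma}

\begin{proof}
The set $B$ is closed. Suppose that it is unbounded. Consider the semialgebraic set
$$A=\{(p,s,\varepsilon)\in L_1\times[0,1]\times(0,1)\colon \Phi^s_\varepsilon(p)\in L_0\}.$$
By curve selection, its closure contains a semialgebraic arc $(z(t),s(t),0)$, where $z$ is a ray. The velocity of $\Phi^s$ is $v_s=(1-s)v_0+sv_1$. Hence there is an interval of values of $t$ on which
\begin{equation}\label{positive}
\omega\bigl(v_{s(t)}(z(t)),z'(t)\bigr)>0.
\end{equation}

For $t$ in this interval and small $u>0$, choose semialgebraically a point $(p,s,\varepsilon)$ of $A$ within distance $u$ of $(z(t),s(t),0)$. Put $q=\Phi^s_\varepsilon(p)$ and $\xi=(q-p)/\varepsilon$. As $u\to0$, the vector $\xi$ tends to $v_{s(t)}(z(t))$.

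We apply Puiseux's theorem with parameters \cite{Pawlucki}. After shrinking the interval and replacing $u$ by a power, the bounded semialgebraic functions $p,\varepsilon,\xi$ of $(t,u)$ become real analytic across $u=0$. After shrinking again, $\varepsilon=u^ke(t,u)$ with $k\geq1$ and $e(t,0)>0$.

Work in a Darboux chart, where $\omega$ has constant coefficients. There we have $q=p+u^ky$, where $y$ is smooth and $y(t,0)=e(t,0)\,v_{s(t)}(z(t))$. Since $p$ lies in $L_1$ and $q$ lies in $L_0$, both $\omega(\partial_up,\partial_tp)$ and $\omega(\partial_uq,\partial_tq)$ vanish. Subtracting gives
$$0=ku^{k-1}\,\omega(y,\partial_tp)+O(u^k).$$
Dividing by $u^{k-1}$ and letting $u\to0$ contradicts (\ref{positive}).
\end{proof}

Let $\Phi$ be a positive push-off, and take $\Phi^0=\Phi^1=\Phi$ in Lemma \ref{compact}. Let $V$ be a compact neighborhood of $B$ in $L_1$ on which $\Phi_0$ is defined. For small $\varepsilon>0$, the image $\Phi_\varepsilon(\partial V)$ misses $L_0$, by the definition of $B$. We define
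$$I(L_0,L_1)\in\mathbb{Z}$$
to be the intersection number of $L_0$ with $\Phi_\varepsilon|_V$.

This integer is independent of $V$ and of the small $\varepsilon$. It is independent of $\Phi$, by Lemma \ref{compact} and homotopy invariance. If $Z$ is compact, it is the usual intersection number. The same construction applies near any one component of $Z$, and $I(L_0,L_1)$ is the sum of these finitely many \emph{contributions}.

\begin{lemma}\label{clean}
A component $Z_0$ of $Z$ along which the intersection is clean contributes $\pm\chi(Z_0)$.
\end{lemma}

\begin{proof}
The form $\omega$ identifies the excess bundle $TX/(TL_0+TL_1)$ with $T^*Z_0$. The velocity of the standard push-off becomes the section $d|p|^2$. Up to the orientation sign, the contribution is the total index of this section on $Z_0\cap\{|p|\leq R\}$, for large $R$. That set is a deformation retract of $Z_0$, and the Poincar\'e--Hopf theorem applies.
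\end{proof}

\begin{lemma}\label{enlarge}
Let $(X',L_0',L_1')$ be another such triple. Suppose that $X\subset X'$ is a closed algebraic embedding with $\omega'|_X=\omega$, that $L_j'$ meets $X$ cleanly in $L_j$, and that $L_0'\cap L_1'=Z$. Suppose also that, along $Z$, the normal bundle of $X$ in $X'$ is the direct sum of the normal bundles $N_j$ of $L_j$ in $L_j'$. Then each component of $Z$ contributes equally to $I(L_0,L_1)$ and to $I(L_0',L_1')$, up to the sign which compares the orientations through this direct sum.
\end{lemma}

\begin{proof}
Embed $X'$ in $\R^N$, and let $\pi,\pi'$ be the retractions onto $X,X'$. Extend a positive push-off of $X$ by
$$\Phi'_\varepsilon(p)=\pi'\bigl(p+\Phi_\varepsilon(\pi p)-\pi p\bigr).$$
The extension is positive, since the rays and the velocities along them are unchanged.

Near a point of $Z$, take coordinates $(u,n)$ on $X'$ with $X=\{n=0\}$. Consider a nearby point of $L_0'\cap\Phi'_\varepsilon(L_1')$, with $\varepsilon$ small. If its coordinate $n$ were nonzero, then $n$ would make a small angle with both $N_0$ and $N_1$. This is impossible, as $N_0\cap N_1=0$. So all the points being counted lie in $X$. A further small perturbation preserving $X$ makes them transverse in $X$, and then they are transverse in $X'$ with the stated signs.
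\end{proof}

For a complex scheme $Z$ of finite type, we write $\chi(Z,\nu)$ for its Euler characteristic weighted by Behrend's function $\nu$ \cite{Behrend}.

\begin{lemma}\label{parity}
Let $(X,L_0,L_1)$ be a complex triple defined over $\R$, with any orientations of the real loci. Then
$$I(L_0(\R),L_1(\R))\equiv\chi(Z,\nu)\bmod 2.$$
\end{lemma}

\begin{proof}
Embed $X$ so that complex conjugation acts orthogonally on $\R^N$. The standard push-off $\Phi$ for $\operatorname{Re}\omega$ is then equivariant, and it restricts to the standard push-off of $X(\R)$. Take $V$ invariant.

We first perturb $\Phi_\varepsilon|_V$ equivariantly and count in pairs, as in \cite[Sections 6 and 7]{Liu}. Make its restriction to the real locus transverse to $L_0(\R)$. At each of the finitely many real intersection points, the map $TL_1\to TX/TL_0$ restricts to a map between $(-1)$--eigenspaces of equal dimension. A small equivariant change, which fixes the map on the real locus, makes this restriction invertible. Conjugation acts freely near all remaining intersection points, so ordinary transversality applies there. Those points occur in pairs. Thus
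$$I(L_0(\R),L_1(\R))\equiv I(L_0,L_1)\bmod2.$$

Next, deform $X$ to the normal bundle of $L_0$, with deformation parameter $\varepsilon$, and identify that bundle with $T^*L_0$. The subvariety $L_1$ specializes to the cycle of the normal cone of $Z$ in $L_1$. The submanifolds $\Phi_\varepsilon^{-1}(L_0)$ converge smoothly on compact sets to the graph of $\pm d|p|^2$.

A Lagrangian intersection has a symmetric obstruction theory. So, by \cite[Section 4]{Behrend}, the cone is the characteristic cycle of $\nu$, up to sign. It meets the graph in a compact set, because $|p|^2$ is proper and has finitely many stratified critical values. Enlarging $V$ to surround that set, we see that $I(L_0,L_1)$ is the intersection number of the cone and the graph, up to sign. By Kashiwara's index theorem \cite[Theorem 9.5.3]{KS}, this number is $\pm\chi(Z,\nu)$.
\end{proof}

\section{Counting a noncompact trace slice}\label{Sec-count}
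We now define the invariants. Given a bridge splitting of type $(g,b)$, orient the trace slices by (\ref{forms}) and (\ref{rule}), and put
\begin{equation}\label{definition}
h^c_H(K)=(-1)^g\,I\bigl(L^H_{0,c},L^H_{1,c}\bigr).
\end{equation}

\begin{theorem}\label{invariance}
The contribution of each component of $Z^H_c$ to (\ref{definition}) is independent of the bridge splitting.
\end{theorem}

\begin{proof}
Any two bridge splittings become isotopic after stabilizations and perturbations \cite{Zupan}. For each of these moves, we exhibit an embedding $X_c\subset X_c'$ as in Lemma \ref{enlarge}, where primes refer to the new splitting. In both cases the representations in $X_c$ extend over the elementary cobordism between the old and new punctured surfaces. So $\omega'$ restricts to $\omega$, by Stokes' theorem.

A stabilization adds two generators to $\pi_1(S)$, with images $A,B\in G$. The equations $A=B=\mathbf{1}$ cut out $X_c$. On $L_{0,c}'$ we have $B=\mathbf{1}$ with $A$ free, and on $L_{1,c}'$ we have $A=\mathbf{1}$ with $B$ free. So Lemma \ref{enlarge} applies.

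To find the sign, append the new generators to the old bases. Moving the three $A$--directions past $TL_{1,c}$ gives the factor $(-1)^{3g+2b-3}=(-1)^{g+1}$. The same reordering in (\ref{rule}) gives $(-1)^g$, and we must correct one orientation by this factor. Altogether $I$ changes sign, which is compensated in (\ref{definition}).

A perturbation replaces one puncture by three. We may assume that the old meridian $m$ belongs to the chosen basis of $\pi_1(S)$. It is replaced by oriented meridians $n_1,n_2,n_3$, with $m=n_1n_2^{-1}n_3$. In terms of the images of $(n_1,n_2,n_3)$, the subvarieties $X_c$, $L_{0,c}'$ and $L'_{1,c}$ have the respective forms
$$(M,M,M),\qquad (N,N,M),\qquad (M,N,N).$$
Here $M$ is the image of $m$, and $N\in C_c$ is the image of the new meridian of the handlebody. Lemma \ref{enlarge} applies again. The new directions are copies of the $2$--dimensional space $T_MC_c$, and unimodular changes of variables among such copies preserve the product of the forms $\eta$. So there is no sign.

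Finally, the order of the handlebodies is immaterial. Exchanging them negates $\omega$ and replaces a push-off by its inverse, so positivity is preserved. The intersection signs change by $(-1)^{g+1}$, the rule (\ref{rule}) by $(-1)^g$, and $\epsilon_{2b}$ by $-1$. The product is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_count}]
Invariance is Theorem \ref{invariance}. Properties (1) and (2) are immediate from the definition.

For (3), the invariants of \cite{HK,DR} are intersection numbers of the same submanifolds, for a splitting with $g=0$. Only the orientation conventions could differ. We may assume $b\geq2$. For $|c|<2$, a point of $L^{\SU}_{j,c}$ is represented by $b$ points of $S^2$ which do not lie on one axis. These configurations form a connected space.

In an $\SLR$--representation of the knot group, all oriented meridians are conjugate, so they rotate the hyperbolic plane in the same direction. The part of $L^{\SLR}_{j,c}$ with this property is represented by $b$ points of that plane which are not all equal. It is connected as well.

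Hence, for each $H$, the sets $Z^H_c$ with $|c|<2$ all lie in a single component of each of the three families of trace slices over $(-2,2)$. Any two conventions which are continuous in $c$ therefore differ by one overall sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_total} (1)]
Lemma \ref{parity} gives
$$h^c(K)\equiv\chi(Z_c,\nu)\bmod 2$$
for every real $c$. It suffices to show that $\chi(Z_c,\nu)$ is constant outside a finite subset of $\C$.

Behrend's function is a linear combination of local Euler obstructions, indexed by the components of the normal cone and weighted by their signed multiplicities. Pass to a finite connected cover of a cofinite subset of the $c$--line. By generic flatness, we can arrange that these components and their images in $Z_c$ vary in flat families with irreducible fibers, and that the multiplicities are constant.

Choose an algebraic Whitney stratification compatible with the families of images. All but finitely many fibers are transverse to the strata, and on such fibers the Euler obstructions are obtained by restriction. So $\nu$ is the restriction of one constructible function on the total space. Its fiberwise Euler integral is constant outside a finite set, by generic topological triviality \cite{Verdier}.
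\end{proof}

For $|c|<2$, the number $\chi(Z_c,\nu)$ is the $\SLC$ Casson--Lin invariant of C\^ot\'e and Manolescu \cite{CM}. Its generic constancy in that range is due to C\^ot\'e and Neithalath \cite{CN}.

\section{Crossing an abelian character}\label{Sec-cross}
The proof of Theorem \ref{main_total} (2) rests on the following partial compactification. Every knot has a bridge splitting with $b=1$. We fix one, and stabilize it so that $g\geq3$ is odd.

\begin{lemma}\label{resolve}
Let $c_0\in\R\setminus\{\pm2\}$. For real $c$ near $c_0$, there are smooth families of complex manifolds $\widetilde L_{j,c}\subset\widetilde X_c$, obtained from $L_{j,c}\subset X_c$ by adding divisors, with the following properties.
\begin{enumerate}
\item A sequence in the family $Z_c$ which converges to an abelian character has a subsequence converging in the family $\widetilde L_{0,c}\cap\widetilde L_{1,c}$. The added points of this family form a compact set over any compact set of traces.
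\item Complex conjugation extends, and so do the orientations of the three real loci.
\item If $c\notin D_K$, then $\widetilde L_{0,c}\cap\widetilde L_{1,c}=Z_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $m,a_1,b_1,\ldots,a_g,b_g$ of $\pi_1(S)$ such that the two oriented meridians are $m$ and $\prod_i[a_i,b_i]\cdot m$. Pushing the second puncture around a loop changes the linking numbers of $a_i,b_i$ with $K$ by their intersection numbers with that loop. So we can arrange that all these linking numbers vanish. Likewise, $\pi_1(U_j\setminus K)$ has a basis consisting of $m$ and $g$ elements of linking number zero.

Write $c=w+w^{-1}$, with $w$ analytic in $c$, and normalize the image of $m$ to be $\operatorname{diag}(w,w^{-1})$. Let $n$ be the number of remaining generators, so that $n=2g$ for $S$ and $n=g$ for $U_j$. Write their images as
$$\begin{pmatrix}\alpha_i&x_i\\ y_i&(1+x_iy_i)/\alpha_i\end{pmatrix},\qquad i=1,\ldots,n.$$
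The abelian representation of the knot group is given by $\alpha=(1,\ldots,1)$ and $x=y=0$. We only consider $\alpha$ close to this value.

The residual conjugations act by $(x,y)\mapsto(tx,t^{-1}y)$, for $t\in\C^\times$. A representation is irreducible exactly when $x\neq0$ and $y\neq0$. Its character is determined by $\alpha$ and the rank one matrix $x\otimes y$.

The rank one matrices form the complement of the zero section in the line bundle $\mathcal{O}(-1,-1)$ over $\mathbb{P}^{n-1}\times\mathbb{P}^{n-1}$. Let $M_n$ be the product of this bundle with the domain of $\alpha$. A typical chart is
$$x=(1,\hat x_2,\ldots,\hat x_n),\qquad y=r\,(1,\hat y_2,\ldots,\hat y_n),$$
and the added divisor is $\{r=0\}$. Up to a constant, $\gamma=\alpha_i^{-1}d\alpha_i\wedge dx_i\wedge dy_i$. So the quotient of $\eta\wedge\gamma^n$ by $\gamma_0$ is a nowhere vanishing multiple of
\begin{equation}\label{order}
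r^{n-1}\,d\alpha\wedge d\hat x\wedge d\hat y\wedge dr.
\end{equation}
We add the divisor of $M_g$ to $L_{j,c}$, obtaining $\widetilde L_{j,c}$. Then $\Omega_j$ vanishes along it to order $g-1$.

Off the divisor of $M_{2g}$, the slice $X_c$ is cut out by
$$\varphi=\tr\Bigl(\prod_i[a_i,b_i]\cdot m\Bigr)-c.$$
This function vanishes on triangular representations, so $\varphi=r\widetilde\varphi$ with $\widetilde\varphi$ analytic. Expanding the commutators at $\alpha=(1,\ldots,1)$, we find that the part of $\varphi$ bilinear in $(x,y)$ is
$$(w-w^{-1})\sum_{i=1}^g\bigl(x_{a_i}y_{b_i}-x_{b_i}y_{a_i}\bigr).$$
This bilinear form is nondegenerate, so it defines a smooth hypersurface in $\mathbb{P}^{2g-1}\times\mathbb{P}^{2g-1}$. After shrinking the domain of $\alpha$, the hypersurface $\{\widetilde\varphi=0\}$ is therefore smooth along $\{r=0\}$ and transverse to it. Adding their intersection to $X_c$ gives $\widetilde X_c$. On this hypersurface $d\varphi=r\,d\widetilde\varphi$. So (\ref{forms}) and (\ref{order}) show that $\Omega$ vanishes along the added divisor to order $2g-2$.

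The inclusion $L_{j,c}\to X_c$ is given by words in the generators. By equivariance under $\C^\times$, it has the form
$$(\alpha,x,y)\mapsto(\alpha',P_jx,Q_jy),$$
where $\alpha'$ and the matrices $P_j,Q_j$ depend analytically on $(c,\alpha,x\otimes y)$. Since $\pi_1(S)$ surjects onto $\pi_1(U_j\setminus K)$, the inclusion has a left inverse of the same form. In particular, $P_j$ and $Q_j$ are injective near the abelian character. So the inclusion extends to $M_g$ there, and its left inverse extends near the image. This embeds $\widetilde L_{j,c}$ in $\widetilde X_c$.

An added point of $\widetilde L_{0,c}\cap\widetilde L_{1,c}$ lies over a diagonal representation of the knot group, so it has $\alpha=(1,\ldots,1)$. Assertion (1) now follows from the compactness of the projective spaces. At such a point, the nonzero vector $x$ lies in the images of both $P_0$ and $P_1$. The upper triangular representation with this $x$ and with $y=0$ then factors through both handlebodies. It is a nonabelian reducible representation of the knot group. Theorem \ref{facts} (1) gives $c\in D_K$, which proves (3).

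Conjugation of characters is induced by $A\mapsto\bar A$ if $|c|>2$, and by $A\mapsto(\bar A^{\mathrm T})^{-1}$ if $|c|<2$. In each case the image of $m$ is fixed. The effect on $(x,y)$ is $(\bar x,\bar y)$ or $(-\bar y,-\bar x)$, so conjugation extends to $M_n$.

Near a real point of an added divisor, choose a local equation of the divisor which is real on the real locus. The volume form is a power of this equation times a nowhere vanishing real form. The exponents $g-1$ and $2g-2$ are even, so the orientations extend. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_total} (2)]
As $D_K$ is finite, it is enough to show that each $c_0\in J$ has a neighborhood on which $h^c(K)$ is constant outside $D_K$.

Suppose first that $c_0\neq\pm2$. The $\SU$--characters are bounded, and by hypothesis so are the irreducible $\SLR$--characters with trace near $c_0$. A limit of such characters either lies in some $Z_c$ or is abelian. By Lemma \ref{resolve} (1), the real intersections $\widetilde L_{0,c}(\R)\cap\widetilde L_{1,c}(\R)$ have compact union over a small closed interval around $c_0$. By Lemma \ref{resolve} (2), their algebraic intersection number is defined, and it is independent of $c$ by homotopy invariance. By Lemma \ref{resolve} (3), it equals $(-1)^gh^c(K)$ for $c\notin D_K$.

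Suppose now that $c_0=\pm2$, so that $Y=S^3$. The meridian normally generates the knot group, so its image under an irreducible representation is noncentral. By Theorem \ref{facts} (2) and the hypothesis, the sets $Z_c(\R)$ have compact union over a small closed interval around $c_0$. The families of Lemma \ref{smooth} are smooth and oriented across $c_0$. So homotopy invariance applies directly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_small}]
By Theorem \ref{facts} (3), we may take $J=\R$ in Theorem \ref{main_total} (2). The set $Z_c^{\SU}$ is empty for $|c|\geq2$. It is also empty for $c$ slightly less than $2$, by Theorem \ref{facts} (2). For the latter values of $c$, Theorem \ref{main_count} (3) and Theorem \ref{facts} (4) give $h^c(K)=\pm h(K)$. The last assertion follows from Theorem \ref{main_count} (1).
\end{proof}

\section{Further discussion}\label{Sec-discussion}
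The following example shows that unbounded components do contribute to (\ref{definition}), and that they can change the total.

\begin{example}\label{trefoils}
Let $K\subset S^3$ be the connected sum of three right-handed trefoils, so that $D_K=\{\pm\sqrt3\}$. Take $c>\sqrt3$ with $c\neq2$, and fix the image of the meridian. The scheme of representations of one trefoil group is then smooth. It consists of the abelian representation and one $\C^\times$--orbit of irreducible representations, whose character is of type $\SLR$. The scheme for $K$ is the product of three copies. So $Z_c$ is a clean intersection, made of three points, three copies of $\C^\times$, and one copy of $(\C^\times)^3/\C^\times$.

A rotation of order three permutes the summands of $K$, and it preserves contributions by Theorem \ref{invariance}. Modulo $3$, only the last piece of $Z_c$ matters. For $c<2$, its real locus is a torus, which contributes zero by Lemma \ref{clean}. For $c>2$, its real locus is $(\R^\times)^3/\R^\times$. This consists of four open quadrants, three of which are permuted cyclically. The fourth contributes $\pm1$. Hence
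$$h^c(K)\equiv 0\bmod 3\quad(\sqrt3<c<2),\qquad h^c(K)\equiv\pm1\bmod 3\quad(c>2).$$
\end{example}

Example \ref{trefoils} concerns the invariant constructed here. It does not rule out a different treatment of unbounded components, and we leave the following questions open.

\begin{question}
Is there an invariant with the properties in Theorem \ref{main_count} whose total is constant on $\R\setminus D_K$ for every knot in $S^3$?
\end{question}

\begin{question}
For $|c|<2$, is $h^c(K)$, up to sign, the Lefschetz number of an involution induced by complex conjugation on the sheaf-theoretic Floer cohomology of \cite{CM}?
\end{question}

\end{document}
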